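\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\ZZ{{\mathbf Z}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Adjacency of hypersurface singularities]{The finite antichain condition for adjacency of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Arnold's classification, the simple and the unimodal singularities are recognized by excluding deformations to finitely many confining classes. We determine when every collection of singularities that is closed under deformation has such a description: this holds in at most two variables, and it fails in three or more. The failure comes from an infinite sequence of pairwise non-adjacent surface singularities of multiplicity eight, constructed from torsion points on Jacobians of plane quartics.
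\end{abstract}

\keywords{Adjacency, $\mu$-constant stratum, well-quasi-order, spectrum, Inversion of Adjunction}

\maketitle

\section{Introduction}

By a \emph{singularity} we mean a germ of a holomorphic function $(\CC^n,0)\to(\CC,0)$ with an isolated critical point. A \emph{class} is a connected component of the set of singularities with a given Milnor number $\mu$. Following Arnold, a class $L$ is \emph{adjacent} to a class $K$, written $L\to K$, if every member of $L$ can be moved into $K$ by an arbitrarily small perturbation (see \cite[Vol.~I, \S 15]{AGV}). This is a partial order. A collection $\mathcal S$ of classes is \emph{closed under deformation} if $L\in\mathcal S$ and $L\to K$ imply $K\in\mathcal S$. Such a collection is determined by its \emph{confining classes}, the minimal classes outside it. For example, the simple singularities are confined by $P_8$, $X_9$ and $J_{10}$.

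Is the number of confining classes always finite, once $n$ is fixed? Equivalently, is adjacency a well-quasi-order? Finite lists of this kind are the basis of Arnold's classification, though we have not seen the question stated in this generality. A positive answer would force every semicontinuous invariant to satisfy the Ascending Chain Condition. For the log canonical threshold, this condition is a theorem of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM2}. The analogous question for monomial ideals has a positive answer, due to Maclagan \cite{Mac}. Adjacency itself has been determined for the unimodal singularities by Brieskorn \cite{Bri}. For plane curves, series of topological types were studied in \cite{Sch}, and criteria for adjacency were given in \cite{AR}. We answer the question in all dimensions.

\begin{theorem}\label{thm1}
For singularities in $n$ variables, each of the following assertions holds if and only if $n\leq 2$.
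\begin{enumerate}
\item[i)] Every set of pairwise non-adjacent classes is finite.
\item[ii)] Every collection that is closed under deformation has finitely many confining classes.
\item[iii)] If $\alpha$ is a real function on classes such that $\alpha(L)\leq\alpha(K)$ whenever $L\to K$, then the set of values of $\alpha$ satisfies the Ascending Chain Condition.
\end{enumerate}
\end{theorem}

For $n\geq 3$ there is no general way to describe all the members of a class. We avoid this difficulty by proving a stronger statement, in which a class is replaced by the set of all singularities with a given spectrum.

\begin{theorem}\label{thm2}
There are singularities $f_1,f_2,\ldots$ of multiplicity $8$ in three variables such that, for $i\neq j$, the germ $f_j$ does not deform to singularities with the spectrum of $f_i$.
\end{theorem}

Our examples have the form $g^2+h+(\text{higher order terms})$. Here $g$ defines a smooth plane quartic $C$, and $h$ defines a curve of large degree $\ell$ that meets $C$ in a single point. The existence of $h$ is a torsion condition on the Jacobian of $C$. The main point is that the spectrum remembers this condition. A bound on log canonical thresholds and Inversion of Adjunction keep the tangent cone equal to a double quartic, and the monodromy then determines $\ell$ and the number of intersection points. Terms of arbitrarily high order thus restrict the moduli of the tangent cone, and for different $\ell$ the restrictions are different. The idea of transferring the projective geometry of a tangent cone to a $\mu$-constant stratum goes back to Luengo \cite{Lue}, who used reduced tangent cones.

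\section{Adjacency of singularities}

In this section we treat plane curves, and we reduce Theorem~\ref{thm1} to Theorem~\ref{thm2}. We first make the definitions precise.

Let $\frm$ be the maximal ideal of $\cO=\CC\{x_1,\ldots,x_n\}$. A singularity with Milnor number $\mu$ is determined, up to a change of coordinates, by its $(\mu+1)$-jet. For $N\geq\mu+1$, the $N$-jets of such singularities form a locally closed algebraic subset of $\frm^2/\frm^{N+1}$. The classes with Milnor number $\mu$ are the inverse images in $\frm^2$ of its connected components. They do not depend on $N$, they are invariant under changes of coordinates, and they are finite in number.

A \emph{deformation} of $f\in\frm^2$ is a holomorphic family $(f_s)$, with $s\in(\CC,0)$, such that $f_0=f$ and $f_s\in\frm^2$. We say that $f$ \emph{deforms to} germs with a given property if there is a deformation such that $f_s$ has this property for all small $s\neq 0$. By curve selection, $f$ deforms to members of a class $K$ if and only if, for all large $N$, its $N$-jet lies in the closure of the set of $N$-jets of members of $K$. We write $L\to K$ if this holds for every $f\in L$. This relation is transitive, and if $L\to K$ and $L\neq K$, then $\mu(L)>\mu(K)$.

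The \emph{spectrum} of a singularity $f$ is a collection of $\mu(f)$ rational numbers in $(0,n)$. We denote by $\lct_0(f)$ the log canonical threshold of $f$ at the origin, and by $\cJ(f^c)\subseteq\cO$ its multiplier ideals (see \cite{Laz}). Thus $\varphi\in\cJ(f^c)$ if and only if $v(\varphi)+A(v)>c\cdot v(f)$ for every divisorial valuation $v$ whose center contains the origin, where $A(v)$ is the log discrepancy. We will use the following properties.
\begin{enumerate}
\item[(S1)] The spectrum is constant on each class \cite{Var}, \cite{Ste}.
\item[(S2)] The numbers $e^{2\pi i\alpha}$, with $\alpha$ in the spectrum, are the eigenvalues of the monodromy on the vanishing cohomology, counted with multiplicity \cite[Vol.~II, \S 13]{AGV}.
\item[(S3)] Adding the square of a new variable shifts the spectrum by $1/2$ \cite[Vol.~II, \S 13]{AGV}.
\item[(S4)] For $0<c<1$, the dimension of $\cO/\cJ(f^c)$ is the number of elements $\leq c$ of the spectrum, counted with multiplicity \cite{Bud}. In particular, the spectrum determines $\lct_0(f)$.
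\end{enumerate}

\begin{remark}\label{equiv}
For every $n$, the three assertions in Theorem~\ref{thm1} are equivalent to each other. The confining classes of a collection form an antichain. Conversely, an antichain is the set of confining classes of the collection of those classes that are adjacent to none of its members. Hence i) and ii) are equivalent.

Suppose that $\alpha$ is as in iii), and that $\alpha(K_1)<\alpha(K_2)<\cdots$. On a subsequence the Milnor numbers are strictly increasing, and this subsequence is an antichain. Conversely, given an infinite antichain $(K_i)$, let $\alpha(L)$ be the least of the numbers $1-1/i$ with $L\to K_i$, and let $\alpha(L)=1$ if there is no such $i$. This function contradicts iii), since $\alpha(K_i)=1-1/i$.
\end{remark}

Suppose now that $n=2$, and let $f$ be a singularity of multiplicity $d$. In coordinates such that $x=0$ is not tangent to $f=0$, we write
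$$f=u\cdot\prod_{i=1}^d(y-y_i),$$
where $u$ is a unit and the $y_i\in\CC\{x^{1/d!}\}$ are distinct series of order $\geq 1$. The matrix with entries $\ord(y_i-y_j)$, up to renumbering the roots, is a complete invariant of the embedded topological type \cite{KL}, \cite{Par}. Moreover, for plane curves the classes are precisely the topological types (see \cite{LR} and \cite{Wal}).

Let $q_1<\cdots<q_r$ be the distinct values of $\ord(y_i-y_j)$ for $i\neq j$, and let $q_0=0$. We call the numbers $\gamma_\nu=q_\nu-q_{\nu-1}$ the \emph{gaps} of $f$. The \emph{pattern} of $f$ is the function taking $(i,j)$ to the index $\nu$ such that $\ord(y_i-y_j)=q_\nu$. The pattern and the gaps carry the same information as the matrix.

\begin{lemma}\label{shorten}
Fix $\nu$, and let $e$ be a positive integer such that $\gamma_\nu-e>0$ and $q_\nu-e\geq 1$. Then $f$ deforms to singularities with the same multiplicity, pattern and gaps, except that $\gamma_\nu$ is replaced by $\gamma_\nu-e$.
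\end{lemma}

\begin{proof}
The condition $\ord(y_i-y_j)\geq q_\nu$ is an equivalence relation on the roots. Let $\overline{y}_i$ be the average of the roots equivalent to $y_i$, and put
$$y_i(s)=y_i+sx^{-e}(y_i-\overline{y}_i),\qquad f_s=u\cdot\prod_{i=1}^d\big(y-y_i(s)\big).$$
The term added to $y_i$ has order at least $q_\nu-e\geq 1$. The Galois group of $\CC\{x^{1/d!}\}$ over $\CC\{x\}$ permutes the $y_i$ and preserves the equivalence relation, hence it permutes the $y_i(s)$. Therefore $(f_s)$ is a deformation of $f$. Its members have multiplicity $d$ and are not tangent to $x=0$.

Let $s\neq 0$. If $y_i$ and $y_j$ are equivalent, then their difference gets multiplied by $1+sx^{-e}$, so its order drops by $e$. Otherwise their difference has order at most $q_{\nu-1}<q_\nu-e$, and this order does not change.
\end{proof}

\begin{proposition}\label{curves}
If $n\leq 2$, then for every infinite sequence of classes $(K_i)$ there are $i<j$ such that $K_j\to K_i$.
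\end{proposition}

\begin{proof}
For $n=1$ the classes are those of the germs $x^k$, and the assertion is clear. Let $n=2$. Suppose first that some $K_j$ has multiplicity greater than $\mu(K_1)+1$. If $f\in K_j$ and $f'\in K_1$, then $f+sf'\in K_1$ for all $s\neq 0$, hence $K_j\to K_1$.

We may therefore assume that the multiplicities are bounded. After passing to a subsequence, all $K_i$ have the same multiplicity $d$, the same pattern, and the same gaps modulo $\ZZ$. Since the gaps lie in $\frac{1}{d!}\ZZ_{>0}$, Dickson's Lemma gives $i<j$ such that each gap of $K_j$ is at least the corresponding gap of $K_i$. We apply Lemma~\ref{shorten} to one gap at a time. As the lemma applies to every member of a class, we get $K_j\to K_i$ by transitivity.
\end{proof}

\begin{corollary}\label{reduction}
Theorem~\ref{thm2} implies Theorem~\ref{thm1}.
\end{corollary}

\begin{proof}
By Remark~\ref{equiv} and Proposition~\ref{curves}, it is enough to produce an infinite antichain for each $n\geq 3$. Let $Q=x_4^2+\cdots+x_n^2$, and let $K_i$ be the class of $f_i+Q$. If $K_j\to K_i$, then $f_j+Q$ deforms to members of $K_i$. By the Morse Lemma with parameters, in suitable coordinates this deformation has the form $G_s+Q$, where $(G_s)$ is a deformation of $f_j$. By (S1) and (S3), the germ $G_s$ has the spectrum of $f_i$ for small $s\neq 0$. Therefore $i=j$.
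\end{proof}

\section{Double quartics as tangent cones}

From now on $n=3$. Let $\pi\colon Y\to\CC^3$ be the blow-up of the origin, with exceptional divisor $E\simeq\PP^2$. In this section we study the singularities $G$ whose initial form is $g^2$, where $g$ defines a smooth quartic $C\subset E$. We denote by $H$ the class of a line section of $C$.

Every such $G$ can be written as
\begin{equation}\label{eq1}
G=\widetilde g^{\,2}+h,\qquad \widetilde g\in g+\frm^5,\qquad m:=\ord(h)\geq 9,
\end{equation}
where the initial form $h_m$ of $h$ is not divisible by $g$. To see this, start with $\widetilde g=g$. If $h_m=2ga$, then replacing $\widetilde g$ by $\widetilde g+a$ increases $m$. This process stops, because the Jacobian ideal of $G$ is contained in $(\widetilde g)+\frm^{m-1}$, so that
\begin{equation}\label{eq2}
\mu(G)\geq m-1.
\end{equation}
The form $h_m$ cuts out on $C$ an effective divisor $D\sim mH$ of degree $4m$. If the support of $D$ consists of $r$ points, we say that $G$ has \emph{type} $(m,r)$. We will see that the type does not depend on the choice of the expression \eqref{eq1}.

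Given $P\in C$, let $z$ be a linear coordinate on $\CC^3$ that generates $\frm\cdot\cO_Y$ at $P$, and let $u=\pi^*\widetilde g/z^4$. Since $C$ is smooth, we have coordinates $(u,w,z)$ on $Y$ centered at $P$. In these coordinates
\begin{equation}\label{eq3}
\pi^*G=z^8\big(u^2+z^{m-8}\,\widetilde h(u,w,z)\big),
\end{equation}
where $\widetilde h(0,w,0)$ is a local equation of $D$ on $C$.

Let $\varphi$ be a function germ vanishing at a point $P$, with Milnor fiber $M$. Its critical locus may have positive dimension. For $\lambda\in\CC^*$ we put
$$\chi_\lambda(\varphi,P)=\sum_i(-1)^i\dim H^i(M,\CC)_\lambda,$$
where the subscript denotes the generalized eigenspace of the monodromy. These numbers are equivalent to the monodromy zeta function. We use the following form of A'Campo's formula, proved in \cite{GLM}. If $\sigma$ is a proper modification with smooth source that is an isomorphism over $\{\varphi\neq 0\}$, then
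\begin{equation}\label{eq4}
\chi_\lambda(\varphi,P)=\int_{\sigma^{-1}(P)}\chi_\lambda(\varphi\circ\sigma,Q)\,d\chi(Q),
\end{equation}
where the integral is taken with respect to the Euler characteristic.

Let $\delta_N(\lambda)$ be equal to $1$ if $\lambda^N=1$, and to $0$ otherwise. The functions $\delta_N$ are linearly independent, as one sees by evaluating a relation at a primitive root of unity of the largest order involved.

\begin{lemma}\label{local}
Let $\varphi=x^{2a}y^{2a'}U^2+x^Ny^{N'}$, with $N>2a>0$ and $N'\geq 2a'\geq 0$. Then $\chi_\lambda(\varphi,0)=-\delta_N(-\lambda)$ if $N'=0$, and $\chi_\lambda(\varphi,0)=0$ if $N'>0$.
\end{lemma}

\begin{proof}
The polynomial $\varphi$ is homogeneous for the positive weights $2$, $2$ and $N+N'-2a-2a'$ of $x$, $y$ and $U$. We may thus take $M=\{\varphi=1\}\subset\CC^3$, with the monodromy given by a diagonal map $T$ of finite order. Note that $x\neq 0$ on $M$.

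If $N'>0$, then $\CC^*$ acts on $M$ by
$$\theta\cdot(x,y,U)=(\theta^{N'}x,\ \theta^{-N}y,\ \theta^{a'N-aN'}U).$$
This action has no fixed points and commutes with $T$. Hence the fixed locus of each power of $T$ has Euler characteristic zero. The Lefschetz numbers of all powers of $T$ then vanish, and so does $\chi_\lambda(\varphi,0)$.

If $N'=0$, then $a'=0$. Putting $V=x^aU$, we identify $M$ with the product of a line and the curve $\{V^2+x^N=1,\ x\neq 0\}$. This curve is the Milnor fiber of $V^2+x^N$ with two points removed, and these points are exchanged by the monodromy. The eigenvalues on the first cohomology of that Milnor fiber are the numbers $-\zeta$, with $\zeta^N=1$ and $\zeta\neq 1$. Therefore
$$\chi_\lambda(\varphi,0)=\delta_1(\lambda)-\big(\delta_N(-\lambda)-\delta_1(-\lambda)\big)-\delta_2(\lambda)=-\delta_N(-\lambda).\qedhere$$
\end{proof}

The next proposition is related to N\'emethi's formula for the zeta function of a composed singularity \cite{Nem}. We give a direct proof, since we need the result with no genericity assumption on $h$.

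\begin{proposition}\label{type}
If $G$ has type $(m,r)$, then there are integers $c_N$, almost all zero, such that
$$\chi_\lambda(G,0)=7\,\delta_8(\lambda)+(4+r)\,\delta_m(-\lambda)+\sum_{N>m}c_N\,\delta_N(-\lambda)$$
for every $\lambda$. In particular, the type of $G$ is determined by its spectrum.
\end{proposition}

\begin{proof}
We apply \eqref{eq4} to $\pi$. At the points of $E\smallsetminus C$, the function $\pi^*G$ is the eighth power of a coordinate. As $\chi(E\smallsetminus C)=7$, these points contribute $7\,\delta_8(\lambda)$.

Let $P\in C$. As a function of $u$, the second factor in \eqref{eq3} has a unique critical point $u_0(w,z)$ near $0$. This point is nondegenerate, and $u_0$ is divisible by $z^{m-8}$. By the Morse Lemma with parameters, we can replace $u$ by a coordinate $U$ such that
$$\pi^*G=z^8U^2+z^m\eta(w,z),\qquad \eta(w,0)=\widetilde h(0,w,0).$$
If $P$ is not in the support of $D$, then $\eta$ is a unit, which we absorb by rescaling $z$ and $U$. Lemma~\ref{local} gives $\chi_\lambda(\pi^*G,P)=-\delta_m(-\lambda)$. The set of such points has Euler characteristic $-4-r$, so it contributes $(4+r)\,\delta_m(-\lambda)$.

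Suppose that $P$ is one of the remaining $r$ points, so that $\eta(0,0)=0$. Let $\sigma$ be a nonempty sequence of point blow-ups over the origin of the $(w,z)$-plane, after which the total transform of $z\eta=0$ has normal crossings. We apply \eqref{eq4} to the product of $\sigma$ with the identity of the $U$-line. At a point over $P$, choose coordinates $(x,y)$ adapted to the total transform, with $x=0$ exceptional. After absorbing units, our function becomes
$$x^{8b}y^{8b'}U^2+x^Ny^{N'},$$
where $b\geq 1$, $N=mb+\ord_x(\sigma^*\eta)>mb$, and $N'\geq mb'$. By Lemma~\ref{local}, the integrand at this point is either $0$ or $-\delta_N(-\lambda)$, with $N>m$. This proves the formula. The last assertion follows from (S2) and the linear independence of the $\delta_N$.
\end{proof}

We now show that the spectrum also distinguishes a double quartic from the nearby reduced curves. We put $c_0=51/100$.

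\begin{proposition}\label{colength}
Let $G$ be a singularity of multiplicity $8$.
\begin{enumerate}
\item[i)] If $G$ has type $(m,r)$ with $m\geq 100$, then $\dim\cO/\cJ(G^{c_0})>4$.
\item[ii)] If the initial form of $G$ defines a reduced curve $\Gamma\subset E$ whose points have multiplicity at most $2$, then $\dim\cO/\cJ(G^{c_0})=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A(\ord_E)=3$ and $8c_0>4$, in both cases we have $\cJ(G^{c_0})\subseteq\frm^2$. The ideal $\frm^2$ has colength $4$, so we need to decide whether this inclusion is strict.

For i), use the coordinates in \eqref{eq3}, and let $v$ be the monomial valuation along $C$ with $v(z)=2$ and $v(u)=m-8$. We have $A(v)=m-2$ and $v(G)\geq 2m$. Hence
$$v(z^2)+A(v)=m+2\leq 2mc_0\leq c_0\cdot v(G),$$
and $z^2\notin\cJ(G^{c_0})$.

For ii), the singular points of $\Gamma$ are of type $A_k$, with $k\leq 49$ by B\'ezout's Theorem. Such a point has log canonical threshold $\frac12+\frac1{k+1}>c_0$, so the pair $(E,c_0\Gamma)$ is klt. Let $S$ be the strict transform of $G=0$, so that $S\vert_E=\Gamma$. By Inversion of Adjunction \cite[Theorem~5.50]{KM}, the pair $(Y,E+c_0S)$ is plt, hence log canonical, near $E$. We have $K_{Y/\CC^3}=2E$ and ${\rm div}(\pi^*G)=8E+S$. It follows that every divisorial valuation $v$ centered at the origin satisfies
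$$A(v)-c_0\cdot v(G)\geq(3-8c_0)\,v(\frm)>-v(\frm^2).$$
The other valuations impose no condition, since $G=0$ is smooth away from the origin and $c_0<1$. Therefore $\frm^2\subseteq\cJ(G^{c_0})$.
\end{proof}

In order to control the multiplicity in a deformation, we use the following theorem from \cite{dFEM1}. Let $F$ be a homogeneous polynomial of degree $d$ on $\CC^N$, with log canonical threshold $c$. Suppose that the non-klt locus $Z$ of $(\CC^N,c\cdot{\rm div}(F))$ has codimension $e$. Then $c\geq e/d$. If equality holds, then $Z$ is a linear subspace and $F$ is pulled back from $\CC^N/Z$.

\begin{proposition}\label{mult}
Let $f$ be a germ with initial form $g^2$, where $g$ defines a smooth quartic. If $(G_s)$ is a deformation of $f$ such that $\lct_0(G_s)\leq 3/8$ for all small $s\neq 0$, then $G_s$ has multiplicity $8$ for all small $s$.
\end{proposition}

\begin{proof}
Let $G_{s,d}$ be the homogeneous part of degree $d$ of $G_s$. Suppose that for some $d<8$ it does not vanish identically in $s$. Then
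$$\rho:=\min_{d<8}\frac{\ord_s(G_{s,d})}{8-d}$$
is a positive rational number. After replacing $s$ by a power, we may assume that it is an integer. The family $\Phi_s(x)=s^{-8\rho}G_s(s^\rho x)$ extends holomorphically over $s=0$, and $\Phi_0=g^2+R$, where $R$ is a nonzero polynomial of degree less than $8$. By the semicontinuity of log canonical thresholds \cite{DK}, we have $\lct_0(\Phi_0)\leq 3/8$.

Let $F(x_0,\ldots,x_3)$ be the homogenization of $\Phi_0$, and let $c$, $Z$ and $e$ be as above. The threshold of $F$ at $(1,0,0,0)$ is $\lct_0(\Phi_0)$, hence $c\leq 3/8$. The restriction of $F$ to $x_0=0$ is $g^2$. Thus at every nonzero point of this hyperplane, $F$ has multiplicity at most $2$ and threshold at least $1/2$. It follows that the cone $Z$ meets the hyperplane only at the origin, so $e\geq 3$. We get
$$3/8\geq c\geq e/8\geq 3/8.$$
By the equality case, $Z$ is a line and $F$ is pulled back from $\CC^4/Z$. Since $Z$ contains $(1,0,0,0)$, the polynomial $F$ does not involve $x_0$. This contradicts $R\neq 0$.
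\end{proof}

\section{An infinite antichain}

For a positive integer $\ell$, let $Z_\ell$ be the set of smooth plane quartics $C$ that have a point $P$ with $4\ell P\sim\ell H$. This set is Zariski closed in the space of smooth quartics. Indeed, the condition $h^0(C,\ell H-4\ell P)>0$ is closed on the universal curve, which is proper over this space.

\begin{remark}\label{exist}
A smooth quartic $C$, with equation $g$, lies in $Z_\ell$ for a given $\ell\geq 9$ if and only if there is a singularity of type $(\ell,1)$ with initial form $g^2$. If there is such a singularity, then its divisor $D$ is of the form $4\ell P$. Conversely, suppose that $4\ell P\sim\ell H$. Since $C$ is projectively normal, the divisor $4\ell P$ is cut out by a form $h$ of degree $\ell$. If $h'$ is a general form of degree $\ell+1$, then $g^2+h+h'$ has an isolated singularity by Bertini's Theorem, and its type is $(\ell,1)$.
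\end{remark}

The results of the previous section give the following obstruction to adjacency.

\begin{proposition}\label{obstruction}
Let $f$ be a germ with initial form $g^2$, where $g$ defines a smooth quartic $C$. Let $f'$ be a singularity of type $(\ell,1)$, with $\ell\geq 100$. If $f$ deforms to singularities with the spectrum of $f'$, then $C\in Z_\ell$.
\end{proposition}

\begin{proof}
Let $(G_s)$ be such a deformation, and let $s\neq 0$ be small. Since $f'$ has multiplicity $8$, property (S4) gives $\lct_0(G_s)=\lct_0(f')\leq 3/8$. By Proposition~\ref{mult}, the germ $G_s$ has multiplicity $8$. Its initial form defines a curve $\Gamma_s$ that tends to $2C$ as $s\to 0$. In particular, all points of $\Gamma_s$ have multiplicity at most $2$.

By (S4) and Proposition~\ref{colength}~i) applied to $f'$, we have $\dim\cO/\cJ(G_s^{c_0})>4$. Part ii) of the same proposition shows that $\Gamma_s$ is not reduced. Hence $\Gamma_s\geq 2C_s$ for some curve $C_s$. Choose a sequence $s_k\to 0$ such that the curves $C_{s_k}$ have constant degree and converge to a curve $C'$. Since $2C'\leq 2C$ and $C$ is irreducible, we have $C'=C$. Therefore, for large $k$, the curve $C_{s_k}$ is a smooth quartic and $\Gamma_{s_k}=2C_{s_k}$.

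Proposition~\ref{type} now implies that $G_{s_k}$ has type $(\ell,1)$, so $C_{s_k}\in Z_\ell$. As $Z_\ell$ is closed, we conclude that $C\in Z_\ell$.
\end{proof}

It remains to show that the sets $Z_\ell$ keep acquiring new points as $\ell$ grows. We use Raynaud's theorem \cite{Ray}: if $C$ is a smooth projective complex curve of genus at least $2$ and $P_0\in C$, then there are only finitely many $P\in C$ such that the class of $P-P_0$ is torsion.

\begin{proposition}\label{torsion}
There is an integer $\ell_0$ with the following property. For every finite set $\Lambda$ of primes greater than $\ell_0$, and for every sufficiently large prime $\ell$, we have
$$Z_\ell\not\subseteq\bigcup_{\ell'\in\Lambda}Z_{\ell'}.$$
\end{proposition}

\begin{proof}
Let $C_0$ be the Klein quartic. Its $24$ flexes are distinct, so it has no point $P$ with $4P\sim H$. Hence, if $C_0\in Z_\ell$ for a prime $\ell$, then there is $P_\ell\in C_0$ such that $4P_\ell-H$ has order exactly $\ell$. These points are distinct for distinct primes, and their differences are torsion. By Raynaud's theorem, there is $\ell_0$ such that $C_0\notin Z_\ell$ for all primes $\ell>\ell_0$.

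The curve $C_0$ has an involution, which in suitable coordinates is $y\mapsto -y$. Its equation is then even in $y$, and it contains the monomial $y^4$ because $C_0$ is smooth. Therefore $C_0$ belongs to the family of quartics
$$C_q\colon\quad \big(y^2+q(x,z)\big)^2=\Delta(x,z),$$
where $\Delta$ is a fixed binary quartic form and $q$ runs over the binary quadratic forms. The smoothness of $C_0$ implies that $\Delta$ has distinct roots. The equation $t^2=\Delta(x,z)$ thus defines a smooth curve $X\subset\PP(1,1,2)$ of genus one. Let $\iota$ be its involution $t\mapsto -t$. We take a fixed point of $\iota$ as the origin of $X$, so that $\iota$ is multiplication by $-1$. When $C_q$ is smooth, we have a double cover
$$\tau\colon C_q\to X,\qquad (x:y:z)\mapsto\big(x:z:y^2+q(x,z)\big).$$

Let $B$ be the set of pairs $(q,p)$ such that $C_q$ is smooth and $p=(x:z:t)\in X$ satisfies $t=q(x,z)$. This is an open subset of a bundle of affine planes over $X$. It contains a pair corresponding to $C_0$, since $q^2-\Delta$ always has a root. Hence $B$ is an irreducible threefold. All but finitely many fibers of $B\to X$ are nonempty, and the nonempty fibers are surfaces.

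For $(q,p)\in B$, we have $\tau^*(p)=2P$, where $P=(x:0:z)$. By considering the lines through $(0:1:0)$, we see that $H\sim\tau^*(p+\iota(p))$. Therefore
$$4P-H\sim\tau^*\big(p-\iota(p)\big).$$
In particular, if $p$ has order $\ell$, then $C_q\in Z_\ell$.

Let $W\subseteq B$ be the set of pairs such that $C_q\in Z_{\ell'}$ for some $\ell'\in\Lambda$. It is closed, and by the choice of $\ell_0$ it is not equal to $B$. Thus $W$ contains only finitely many fibers of $B\to X$. For every large prime $\ell$, we can therefore find $(q,p)\in B\smallsetminus W$ with $p$ of order $\ell$. The curve $C_q$ lies in $Z_\ell$ and in none of the $Z_{\ell'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We construct by induction primes $\ell_j>\max\{\ell_0,100\}$, smooth quartics $C_j$, and singularities $f_j$. Suppose that these have been chosen for all indices less than $j$. By Proposition~\ref{torsion}, we can choose $\ell_j$ and
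$$C_j\in Z_{\ell_j}\smallsetminus\bigcup_{i<j}Z_{\ell_i},$$
with $\ell_j>\mu(f_i)+1$ for all $i<j$. By Remark~\ref{exist}, there is a singularity $f_j$ of type $(\ell_j,1)$ whose initial form is the square of an equation of $C_j$. It follows from \eqref{eq2} that $\mu(f_j)>\mu(f_i)$ for all $i<j$.

Suppose that $f_j$ deforms to singularities with the spectrum of $f_i$. These have Milnor number $\mu(f_i)$, so the semicontinuity of $\mu$ gives $i\leq j$. Proposition~\ref{obstruction} gives $C_j\in Z_{\ell_i}$, which excludes $i<j$. Hence $i=j$.
\end{proof}

\begin{remark}
The generic limit construction of \cite{dFM}, applied to the sequence $(f_j)$, leads to the square $g^2$ of a quartic that is very general in a positive-dimensional component of the Zariski closure of $\{C_j\}$. Each $Z_{\ell_i}$ contains only finitely many $C_j$, so this quartic lies in no $Z_{\ell_i}$. By Proposition~\ref{obstruction}, the germ $g^2$ deforms to the class of none of the $f_i$. Thus the comparison of log canonical thresholds between a sequence and its limit, which underlies \cite{dFEM2}, does not in general come from an adjacency.
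\end{remark}

\begin{remark}
Theorem~\ref{thm1} concerns Arnold's relation, in which every member of $L$ has to deform to $K$. One may also consider the weaker relation that asks this of only some member of $L$. Proposition~\ref{curves} applies to that relation as well, but our argument does not decide whether it has infinite antichains for $n\geq 3$.
\end{remark}

\end{document}
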